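\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Number Rigidity and a Local Fluctuation-Dissipation Theorem\\ for In-situ Images of Mott-Insulating Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum number fluctuations of a bosonic Mott insulator can be removed from each individual in-situ image. The atom number in a cell is compared with the value predicted from a surrounding collar of sites in the same image. In every incompressible ground state of the uniform Bose-Hubbard model, in any dimension, the prediction is exact except with a probability exponentially small in the collar width. In a condensate it fails with finite probability however wide the collar. At nonzero temperature, wherever coherence decays exponentially, the residual variance obeys the fluctuation-dissipation theorem up to a relative boundary correction and an exponentially small remainder. Corresponding bounds hold for trapped Mott domains without the local density approximation. The results rest on one inequality, valid at every coupling and temperature, which bounds the conditional dependence between two parts of an image by the phase coherence between them.
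\end{abstract}
\maketitle

The Mott insulator (MI) of bosons in an optical lattice \cite{fisher,greiner} differs from the superfluid in that its density does not respond to the chemical potential. Gemelke {\it et al.} \cite{gemelke} saw this directly in images of a trapped two-dimensional gas. They also found reduced number fluctuations, in qualitative agreement with the fluctuation-dissipation theorem (FDT). For a cell $A$ of $|A|$ sites and compressibility $\kappa=\partial n/\partial\mu$, this reads
\begin{equation}\label{fdt}
\Var\,N_A\approx k_BT\,\kappa\,|A| .
\end{equation}
Site-resolved imaging \cite{micro} has since exposed the limits of Eq.~(\ref{fdt}). Tunneling creates virtual doublon-hole pairs \cite{endres}, and pairs that straddle the edge of the cell add a variance that survives at $T=0$ \cite{klawunn,rath}, while the right side vanishes exponentially. Present methods sum density correlations over distance \cite{nonlocal} or compare them with a calculation \cite{dixmerias}. Summation cancels the pairs in the ensemble average, but leaves their noise in every image. A different idea, inferring the number in a region from its surroundings, has been developed for point processes \cite{ghosh} and for decohered lattice gases \cite{hauser}. To our knowledge, its accuracy has neither been bounded for the interacting MI nor been related to the compressibility.

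Here we do both. We show that the sites around a cell reveal the net charge that virtual pairs have carried across its edge, and that the fluctuation left after subtracting it is the thermal one. The partial suppression seen in Ref.~\cite{gemelke} thereby becomes complete at $T=0$, and the qualitative FDT becomes a two-sided bound with an explicit error. Proofs are given in the supporting material.

We consider a finite connected region or periodic box $\Lambda$ of the $d$-dimensional cubic lattice, with $z=2d$ and graph distance $|x-y|$. The Hamiltonian is
\begin{equation}
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\Big[\frac U2n_x(n_x-1)-\mu_xn_x\Big],
\end{equation}
with $J,U>0$ and $\mu_x=\mu-V(x)$ for an arbitrary trap $V$. The state is $e^{-\beta H}/Z$, where $\beta=1/k_BT$. By $T=0$ we mean the limit $\beta\to\infty$ at a value of $\mu$ for which the ground state is nondegenerate. An image is a measurement of all $n_x$, with distribution $p$ and average $\E$. We write $n_S$ for the pattern on a set $S$ and $N_S$ for its total. The peak density is $\bar n=\max_x\langle n_x\rangle$, and the coherence is $G(x,y)=\langle a_x^\dagger a_y\rangle\geq0$.

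Our basic result states that observing one part of an image screens the other parts from each other. For any disjoint sets $A,B,C$, and for all $J$, $U$, $V$ and $T$,
\begin{equation}\label{screen}
\delta(A,C|B)\equiv\frac12\sum_{n_A,n_B,n_C}p(n_B)\,\big|p(n_A,n_C|n_B)-p(n_A|n_B)\,p(n_C|n_B)\big|\;\leq\;\sqrt2\sum_{x\in A,\,y\in C}G(x,y).
\end{equation}
This does not follow from decay of ordinary correlations, because measuring $B$ can correlate distant regions. Aizenman and Warzel \cite{aw} studied $\delta$ and proved its exponential decay in subcritical ground states of the quantum Ising model. Lin {\it et al.} \cite{lin} bounded the measurement-induced entanglement of two qubits in a sign-free pure state by a two-point function. Equation (\ref{screen}) covers regions of any size, unbounded occupations and thermal states.

Now let $B$ be a collar around the cell $A$, and let $C$ be the rest of the lattice. Let $p_{\rm err}$ be the probability that the most likely value of $N_A$, given $n_B$, is wrong. At $T=0$,
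\begin{equation}\label{err}
\max_{x\in A,\,y\in C}\frac{G(x,y)^2}{8\bar n(\bar n+1)}\;\leq\;p_{\rm err}\;\leq\;\sqrt2\sum_{x\in A,\,y\in C}G(x,y).
\end{equation}
The prediction error therefore decays exponentially with collar width precisely when the coherence does. In a condensate it stays finite, provided some distant site is left unobserved. The lower bound holds at every $T$, and also for the residual variance
\begin{equation}
\sigma_A^2=\E\,\Var(N_A|n_B).
\end{equation}
With $B$ empty, it shows that the raw variance in Eq.~(\ref{fdt}) cannot vanish at $T=0$.

To apply these bounds we need the decay of $G$, which we obtain from auxiliary estimates of the Simon-Lieb type \cite{simon,geo}. For a uniform gas in a periodic box, at any temperature,
\begin{equation}\label{decay1}
G(x,y)\leq(\bar n+1)\,2^{-\lfloor|x-y|/\ell\rfloor},\qquad \ell=\lfloor2zJ\mathcal X\rfloor+1 .
\end{equation}
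Here $\mathcal X=\sum_y\int_0^\beta G(x,y;\tau)\,d\tau$ is the order-parameter susceptibility, with $G(x,y;\tau)=Z^{-1}\Tr[e^{-(\beta-\tau)H}a_ye^{-\tau H}a_x^\dagger]$. If the ground-state atom number is constant on $(\mu-\Delta,\mu+\Delta)$, then $\mathcal X\leq2U\bar n/\Delta^2$ at $T=0$.

Incompressibility alone thus makes $p_{\rm err}$ exponentially small, uniformly in system size, at every point of the Mott phase. In the thermodynamic limit, the number of atoms in any bounded region is determined with probability one by the image outside it. This property is called number rigidity \cite{ghosh}. A smooth linear window does far worse. For the structure factor $S(q)\propto q^2$ of the MI \cite{rath}, its variance falls only logarithmically with collar width in two dimensions, and stays finite in three.

In a trap, let $\chi_x$ be the susceptibility of site $x$ in isolation at temperature $T$. Let $\mathcal D$ be a domain on which $zJ\chi_x\leq\alpha<1$, and $r_x$ the distance from $x$ to its complement. Whatever phase surrounds the domain,
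\begin{equation}\label{decay2}
G(x,y)\leq(\bar n+1)\,\alpha^{\min(|x-y|,\,r_x)} .
\end{equation}
For filling $g$ and $T\to0$, one has $\chi_x\to(g+1)/(Ug-\mu_x)+g/(\mu_x-U(g-1))$. The condition then describes the interior of the mean-field lobes \cite{fisher}, where $\alpha$ can be held fixed at all low temperatures. The unit-filling lobe of the square lattice extends to $U/J\approx23.3$.

We now turn to the FDT. Let $A_r$ consist of the sites within distance $r$ of $A$, and $A_{-r}$ of the sites whose ball of radius $r$ lies in $A$. For an integer $w\geq1$, take the collar $B=A_{4w}\setminus A$ and set
\begin{equation}\label{gamma}
\gamma=3\Big(\bar n+\frac12\Big)\max_{x\in A_{5w}}\sum_{y:\,|y-x|>w}G(x,y)^{1/4},\qquad
\mathcal E=2\big[1+2(2w+1)^d\big]\,|A_{4w}|\,\gamma .
\end{equation}
Our main result is that, for a uniform gas in a periodic box,
\begin{equation}\label{main}
\sqrt{k_BT\kappa\,|A_{-2w}|}-\mathcal E\;\leq\;\sigma_A\;\leq\;\sqrt{k_BT\kappa\,|A_{2w}|}+\mathcal E .
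\end{equation}
Under Eq.~(\ref{decay1}) or (\ref{decay2}), $\mathcal E$ is exponentially small in $w$. For a cube of side $L\gg w$ it follows that
\begin{equation}\label{cube}
\sigma_A^2=k_BT\kappa\,L^d\,[1+O(w/L)]\qquad\text{once}\qquad w\geq c\,\ln\!\Big(L+\frac1{k_BT\kappa}\Big),
\end{equation}
where $c$ depends only on $d$, $\bar n$ and the decay rate of $G$.

The boundary correction in Eq.~(\ref{cube}) is a fraction of the thermal signal, however small that signal is. To see the gain, use the strong-coupling estimates $k_BT\kappa\sim e^{-\beta\Delta}$ for the signal and $(J/U)^2L^{d-1}$ for the pair noise. Equation (\ref{fdt}) then needs $L\gg(J/U)^2e^{\beta\Delta}$, whereas Eq.~(\ref{cube}) needs only $L\gg c\beta\Delta$. Moreover, every rule for predicting $N_A$ from $n_B$ has mean-square error at least $\sigma_A^2$. By Eq.~(\ref{main}), the measured error of any such rule bounds $k_BT\kappa$ from above, with no need to differentiate a density profile.

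The theorem has two forms in a trap. First, Eq.~(\ref{main}) holds with $\kappa|A_{\pm2w}|$ replaced by $\sum_{x\in A_{\pm2w}}\kappa_x$. The numbers $\kappa_x\geq0$, defined in Eq.~(\ref{share}), are shares of the total compressibility $\partial\langle N\rangle/\partial\mu$. They equal $\kappa$ in a uniform gas, but in a trap they need not equal $\partial\langle n_x\rangle/\partial\mu$. Second, the FDT holds collar pattern by collar pattern, with an actual derivative:
\begin{equation}\label{cond}
\E\,\Big|\Var(N_A|n_B)-k_BT\,\frac{\partial}{\partial\mu}\E[N_A|n_B]\Big|\leq(2\bar n+1)\,|A|\,\gamma .
\end{equation}
If $A_{5w}$ lies a distance $r_0$ inside $\mathcal D$, Eq.~(\ref{decay2}) gives $\gamma=O(w^{d-1}\alpha^{w/4}+|\Lambda|\alpha^{r_0/4})$. Neither form assumes a slowly varying trap.

In-situ images of a MI thus contain enough information to separate quantum from thermal fluctuations shot by shot. Our results are analytic and assume grand-canonical equilibrium, positive tunneling and on-site repulsion. They also assume site- and number-resolved detection, which the images of Ref.~\cite{gemelke} did not have. At $T>0$ outside the mean-field region, the smallness of $\mathcal E$ is conditional on a bounded susceptibility. The constants are not optimized, and we have not given an efficient algorithm for the best predictor. Such an algorithm, together with a treatment of detection errors, would turn Eq.~(\ref{cond}) into a thermometer for the coldest Mott domains.

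\begin{thebibliography}{99}
\bibitem{fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{greiner} M. Greiner {\it et al.}, Nature {\bf 415}, 39 (2002).
\bibitem{gemelke} N. Gemelke, X. Zhang, C.-L. Hung, and C. Chin, Nature {\bf 460}, 995 (2009).
\bibitem{micro} W. S. Bakr {\it et al.}, Science {\bf 329}, 547 (2010); J. F. Sherson {\it et al.}, Nature {\bf 467}, 68 (2010).
\bibitem{endres} M. Endres {\it et al.}, Science {\bf 334}, 200 (2011).
\bibitem{klawunn} M. Klawunn, A. Recati, L. P. Pitaevskii, and S. Stringari, arXiv:1102.3805.
\bibitem{rath} S. P. Rath, W. Simeth, M. Endres, and W. Zwerger, arXiv:1302.0693.
\bibitem{nonlocal} Q. Zhou and T.-L. Ho, arXiv:0908.3015; P. N. Ma, L. Pollet, and M. Troyer, arXiv:1007.3529; J. H. Drewes {\it et al.}, arXiv:1606.04580; T. Hartke {\it et al.}, arXiv:2003.11669.
\bibitem{dixmerias} M. Dixmerias {\it et al.}, arXiv:2502.05132.
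\bibitem{ghosh} S. Ghosh and Y. Peres, Duke Math. J. {\bf 166}, 1789 (2017); S. Ghosh and J. L. Lebowitz, arXiv:1608.07496.
\bibitem{hauser} J. Hauser {\it et al.}, arXiv:2602.16045; see also S. Wang {\it et al.}, arXiv:2604.16137.
\bibitem{aw} M. Aizenman and S. Warzel, arXiv:2406.10194.
\bibitem{lin} C.-J. Lin, W. Ye, Y. Zou, S. Sang, and T. H. Hsieh, arXiv:2205.05692; see also T.-H. Yang {\it et al.}, arXiv:2410.23152.
\bibitem{simon} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, {\it ibid.} {\bf 77}, 127 (1980).
\bibitem{geo} {\it Geometric Correlation Inequalities for the Quantum XY and Dimer models}, arXiv:2612.37706.
\end{thebibliography}

\clearpage
\section*{Supporting Material}

Throughout, $\|f\|=(\E f^2)^{1/2}$. We work at $T>0$ unless stated otherwise. The inequalities extend to $T=0$ by taking $\beta\to\infty$ at fixed $\Lambda$.

\subsection*{Representation of an image by perfect matchings}

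We replace each site by many hard-core slots, in the spirit of Ref.~[S1]. A mapping of quantum ferromagnets to matchings appears in Ref.~[S2].

Divide periodic imaginary time into $M$ layers of spacing $\varepsilon=\beta/M$. Give each site $K=\lceil1/\varepsilon U\rceil$ slots in each layer, and put $t_{xy}=e^{\varepsilon\mu_x}\delta_{xy}+\varepsilon J\,\mathbf 1_{|x-y|=1}$. Each slot $v$ has an entry vertex $v^-$ and an exit vertex $v^+$, joined by an {\it idle} edge of weight 1. Each exit vertex at $x$ is joined to each entry vertex at $y$ in the next layer, with weight $t_{xy}/K$. This graph is bipartite. A perfect matching is weighted by the product of its edge weights, and a slot is called occupied if its idle edge is unused.

Fix the occupation numbers in every layer. The occupied slots of a layer can be chosen in $\prod_x\binom K{n_x}$ ways. Matchings between consecutive layers with occupations $n,n'$ have total weight $K^{-N}\mathrm{per}\,t[n,n']$, where rows and columns of $t$ are repeated according to the occupations. This permanent equals $\sqrt{n!\,n'!}\,\langle n'|\Gamma|n\rangle$, with $n!=\prod_xn_x!$ and $\Gamma$ the second quantization of $t$. The total weight is therefore
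\begin{equation}
Z_M=\Tr\,(D\Gamma)^M,\qquad D=\prod_x\prod_{j=0}^{n_x-1}\Big(1-\frac jK\Big),
\end{equation}
and the occupations in layer 0 are distributed as the diagonal of $(D\Gamma)^M/Z_M$.

Each sector of fixed $N$ is finite-dimensional, and there $D\Gamma=1-\varepsilon H+O(\varepsilon^2)$. Also $0\leq D\leq\exp[-\sum_xn_x(n_x-1)/2K]$. For large $M$, the norm of $D\Gamma$ in that sector is thus at most $\exp[\varepsilon(c_1N-c_2N^2)]$, with $c_1$ and $c_2>0$ independent of $M$ and $N$. By dominated convergence, $Z_M\to Z$ and the distribution in layer 0 converges to $p$.

Let $W(I;O)$ be the weight of perfect matchings after deleting a set $I$ of entry vertices and a set $O$ of exit vertices, divided by $Z_M$. Deleting $v^-$ forces an atom to leave $v$ without having arrived, and deleting $u^+$ does the reverse. Repeat the count above with these slots reserved. Each deletion inserts $a_x^\dagger$ or $a_y$, each pair of deletions gives a factor $1/K$, and insertions in a common layer are normal ordered. The modified factors $D$ remain between 0 and 1 and tend to 1. Hence, uniformly in the layers,
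\begin{equation}\label{mono}
K\,W(v^-;u^+)-G(x,y;\tau)\to0
\end{equation}
for distinct slots $v$ at $x$ and $u$ at $y$, where $u$ lies a time $\tau\in(0,\beta]$ after $v$. A common layer corresponds to $\tau=\beta$ and gives $G(x,y)$. Likewise, for $2k$ distinct slots of one site and layer, $K^kW\to\langle a_x^{\dagger k}a_x^k\rangle$. For a single slot, $W(v^-;v^+)\leq1$ is the probability that it is empty.

Finally, we condition on a pattern $n_B=c$ in layer 0. By symmetry among slots, we may specify which slots over $B$ are occupied. This amounts to deleting the empty slots and the idle edges of the occupied ones, so the conditioned model is again a bipartite matching model. For slots in layer 0 at $x,y\notin B$, its version of Eq.~(\ref{mono}) is
\begin{equation}
K\,W_c(v^-;u^+)\to G_c(x,y)=\langle\Pi_c\,a_x^\dagger a_y\rangle/p(c),
\end{equation}
where $\Pi_c$ projects onto $n_B=c$. The function $G_c$ is nonnegative and symmetric, and $\sum_cp(c)G_c=G$.

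\subsection*{Screening by a collar}

Take two independent matchings $\omega,\omega'$ of the conditioned graph, with images $n,n'$. Their symmetric difference consists of disjoint alternating loops. Exchanging $\omega$ and $\omega'$ along a loop or path preserves the product of their weights; this is the standard dimer switching principle [S3]. A slot is occupied in exactly one of the two matchings if and only if its idle edge lies on a loop.

Say that a loop {\it touches} a set of sites if it contains an idle edge over that set in layer 0. Switch all loops that touch $A$. This operation is a measure-preserving involution. Unless some loop touches both $A$ and $C$, it changes $(n_A,n_C)$ into $(n'_A,n_C)$. The latter pair has the product distribution. The total variation distance $\delta_c$ between the joint and product distributions is therefore at most the probability that a loop touches both sets.

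Suppose the idle edges of slots $v$ and $u$ lie on one loop, and that the idle edge of $v$ belongs to $\omega$. Erase both idle edges, which cuts the loop into two paths, and switch the path that starts at $v^-$. If the idle edge of $u$ was in $\omega$, this path has odd length and ends at $u^+$. If it was in $\omega'$, the path has even length and ends at $u^-$. In both cases the new $\omega'$ misses exactly $v^-,u^+$, and the new $\omega$ misses exactly $u^-,v^+$.

This map preserves weights. It is injective, because the switched path is the component of $v^-$ in the new symmetric difference, and its endpoint identifies the case. Adding the situation with $\omega$ and $\omega'$ interchanged, the probability of a common loop is at most $2W_c(v^-;u^+)W_c(u^-;v^+)$. We sum over the $K^2$ slot pairs of each pair of sites and let $M\to\infty$, obtaining
\begin{equation}
\delta_c\leq\min\Big\{1,\;2\sum_{x\in A,\,y\in C}G_c(x,y)^2\Big\}\leq\sqrt2\sum_{x\in A,\,y\in C}G_c(x,y).
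\end{equation}
The second step uses $\min(1,s)\leq\sqrt s$. The right side is linear in $G_c$, so averaging over $c$ proves Eq.~(\ref{screen}).

\subsection*{Moments and the influence of distant sites}

Superpose a matching that misses $I$ and $O$ with a perfect matching. The alternating path from a fixed $i\in I$ ends at some $j\in O$. Switching it is injective, so
\[
W(I;O)\leq\sum_{j\in O}W(i;j)\,W(I\setminus i;O\setminus j).
\]
This is the matching analogue of Newman's Gaussian inequality [S4]. Iteration gives $\langle a_x^{\dagger k}a_x^k\rangle\leq k!\,\bar n^k$, and hence
\begin{equation}\label{mom}
\langle n_x^2\rangle\leq2\bar n^2+\bar n,\qquad
\langle n_x^4\rangle\leq24\bar n^4+36\bar n^3+14\bar n^2+\bar n\leq24\big(\bar n+\tfrac12\big)^4 .
\end{equation}

Let $P$ and $F$ be disjoint sets, and $y\notin F$. We claim that
\begin{equation}\label{infl}
\big\|\,\E[n_y|n_P,n_F]-\E[n_y|n_P]\,\big\|\leq3\big(\bar n+\tfrac12\big)\sum_{y'\in F}G(y,y')^{1/4}.
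\end{equation}
The left side vanishes if $y\in P$. Otherwise, given $(n_P,n_F)$, couple $n_y$ optimally to a variable $\tilde n_y$ with distribution $p(n_y|n_P)$. Then $\tilde n_y\neq n_y$ with overall probability $\delta=\delta(\{y\},F|P)$. The difference in Eq.~(\ref{infl}) equals $\E[n_y-\tilde n_y|n_P,n_F]$. By the Jensen and H\"older inequalities, its norm is at most
\[
\big[\delta\;\E(n_y-\tilde n_y)^4\big]^{1/4}\leq\big[2\delta\,\langle n_y^4\rangle\big]^{1/4}.
\]
Equations (\ref{screen}) and (\ref{mom}) now give the claim, since $(48\sqrt2)^{1/4}<3$ and the fourth root is subadditive.

\subsection*{Prediction error in the ground state}

At $T=0$ the total $N$ is fixed, so $N_A+N_C$ is fixed once $n_B$ is given. Under the product distribution, this constraint holds with probability $\sum_kp(N_A=k|n_B)^2\leq\max_kp(N_A=k|n_B)$. Thus $p_{\rm err}\leq\delta(A,C|B)$, which is the upper bound in Eq.~(\ref{err}).

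For the lower bound, at any $T$, let $X=a_x^\dagger a_y$ with $x\in A$ and $y\in C$. By Eq.~(\ref{mom}), both $\langle X^\dagger X\rangle=\langle n_y(n_x+1)\rangle$ and $\langle XX^\dagger\rangle$ are at most $2\bar n(\bar n+1)$. Let $\Pi$ project onto the images for which the prediction is correct. Since $X$ changes $N_A$ but not $n_B$, we have $\Pi X\Pi=0$, and so
\[
G(x,y)=\langle(1-\Pi)X\rangle+\langle\Pi X(1-\Pi)\rangle\leq2\sqrt{2\bar n(\bar n+1)\,p_{\rm err}} .
\]
Here we used the Cauchy-Schwarz inequality and the fact that $\Pi$ commutes with $XX^\dagger$. Similarly, $Y=N_A-\E[N_A|n_B]$ satisfies $[Y,X]=X$, which gives $G(x,y)\leq2\sqrt{2\bar n(\bar n+1)}\,\sigma_A$.

\subsection*{Decay of phase coherence}

The switching step below is of the kind used for dimers and the quantum XY model in Ref.~\cite{geo}. Fix $y$, and define
\[
\Phi(x)=\limsup_{M\to\infty}\;\max_s\;\frac1K\sum_{v,u}W(v^-;u^+),
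\]
where $v$ runs over the slots of $x$ in layer $s$, and $u$ over those of $y$ in layer 0. The Cauchy-Schwarz inequality gives $G(x,y;\tau)^2\leq G(x,x;\tau)G(y,y;\tau)$. Each factor is convex in $\tau$, with endpoint values at most $\bar n+1$. Hence $G(x,y)\leq\Phi(x)\leq\bar n+1$.

Let $S$ be a set of sites containing $x$ but not $y$. Take a matching $\omega$ that misses an entry vertex $i$ over $x$ and an exit vertex $j$ over $y$. Superpose it with a perfect matching $\omega'$, either of the whole graph or of its part over $S$. The alternating path from $i$ must leave $S$.

Let $k$ be the exit vertex and $l$ the entry vertex of the first edge on which it does so. Erase that edge and switch the preceding part of the path. Whichever matching contained the edge, the new $\omega'$ misses $i,k$ and the new $\omega$ misses $l,j$. For a given edge this map is injective. Therefore
\[
W(i;j)\leq\frac{\varepsilon J}K\sum_{(k,l)}W'(i;k)\,W(l;j),
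\]
where the sum is over tunneling edges across the boundary of $S$, and primes refer to the graph of $\omega'$. Summing over slots and using Eq.~(\ref{mono}),
\begin{equation}\label{sl}
\Phi(x)\leq J\sum_{(x',x'')}\Phi(x'')\int_0^\beta G'(x,x';\tau)\,d\tau .
\end{equation}
The sum runs over ordered pairs of neighbors separated by the boundary of $S$. If $\omega'$ is restricted to $S$, only $x'\in S$ contributes. The term in which $i$ and $k$ share a slot contributes $O(\varepsilon)$ to the integral and drops out.

Choose first $S=\{x\}$ with $\omega'$ restricted to $S$. The integral is then, by definition, $\chi_x$. For $x\neq y$ we get $\Phi(x)\leq zJ\chi_x\max_{|x''-x|=1}\Phi(x'')$. This can be iterated $\min(|x-y|,r_x)$ times with $zJ\chi\leq\alpha$, proving Eq.~(\ref{decay2}).

Choose next the whole graph for $\omega'$, and let $S$ be the ball of radius $r<\ell$ about $x$. Each pair of neighbors crosses the boundary of at most one such ball. The total coefficients in Eq.~(\ref{sl}) for $r=0,\dots,\ell-1$ therefore sum to at most $zJ\mathcal X$, and one of them is below $1/2$. Thus $\Phi(x)\leq\frac12\max_{|x''-x|\leq\ell}\Phi(x'')$ whenever $|x-y|\geq\ell$. Iteration proves Eq.~(\ref{decay1}).

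It remains to bound $\mathcal X$ on a plateau. Let $\psi$ be the ground state, $E_0$ its energy, and $a_0=|\Lambda|^{-1/2}\sum_xa_x$. Let $\nu$ be the sum of the spectral measures of $H-E_0$ in $a_0^\dagger\psi$ and $a_0\psi$. The plateau condition confines $\nu$ to $[\Delta,\infty)$. As $\beta\to\infty$,
\[
\mathcal X\to\int\frac{\nu(dE)}E\leq\frac1{\Delta^2}\int E\,\nu(dE)=\frac{\langle[a_0,[H,a_0^\dagger]]\rangle}{\Delta^2}=\frac{2U\bar n-\mu-zJ}{\Delta^2}.
\]
A nonempty ground state requires $\mu\geq-zJ$, so $\mathcal X\leq2U\bar n/\Delta^2$.

For boxes with a common $\Delta$ and bounded $\bar n$, the resulting bound on $p_{\rm err}$ is independent of size. It passes to any limit of the local distributions, and it tends to zero as the collar widens. In that limit $N_A$ is thus almost surely a function of the image outside $A$.

\subsection*{Fluctuation of the residual atom number}

For sets $S,P$ and a site $x\notin P$, let
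\[
q_x(S,P)=\E[N_S|n_P,n_x]-\E[N_S|n_P]
\]
be the change in the expected count when site $x$ is revealed. When sites are revealed in succession, these increments are orthogonal. Order the sites of $\Lambda$ uniformly at random, let $P_x$ be the set preceding $x$, and define
\begin{equation}\label{share}
k_BT\,\kappa_x=\overline{\|q_x(\Lambda,P_x)\|^2},
\end{equation}
where the bar averages over orderings. This is the Shapley decomposition of a variance [S5]. Orthogonality gives $k_BT\sum_x\kappa_x=\Var\,N=k_BT\,\partial\langle N\rangle/\partial\mu$. In a uniform periodic box all $\kappa_x$ are equal by symmetry, so $\kappa_x=\kappa$.

The increments are nearly local. Put $R=A_{4w}$, take $x\in R$, and let $Q_r$ be the ball of radius $r$ about $x$. Define the local form $\tilde q_x=q_x(S\cap Q_w,P\cap Q_{2w})$. Then
\begin{equation}\label{loc}
\|q_x(S,P)-\tilde q_x\|\leq\zeta\equiv\big[1+2(2w+1)^d\big]\gamma .
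\end{equation}
To see this, first drop the sites $y\in S\setminus Q_w$ from $N_S$. By Eq.~(\ref{infl}) with $F=\{x\}$, the total cost is at most $\gamma$. Then, for each of the at most $(2w+1)^d$ remaining sites $y$, remove $F=P\setminus Q_{2w}$ from both conditional expectations. Every site of $F$ is farther than $w$ from $y$, so each removal costs at most $\gamma$. In particular, two increments at $x$ differ by at most $2\zeta$ in norm if their sets $S$ and $P$ agree inside $Q_{2w}$.

For the lower bound, reveal $B$ and then the sites of $A$ in the chosen order. For every ordering,
\[
\sigma_A^2=\sum_{x\in A}\big\|q_x\big(A,\,B\cup(P_x\cap A)\big)\big\|^2 .
\]
Keep only $x\in A_{-2w}$. For these sites $Q_{2w}\subset A$, so each increment is within $2\zeta$ of $q_x(\Lambda,P_x)$. The triangle inequality, taken jointly over sites, orderings and images, gives
\begin{equation}\label{low}
\sigma_A\geq\Big(k_BT\sum_{x\in A_{-2w}}\kappa_x\Big)^{1/2}-2\zeta\sqrt{|A|}.
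\end{equation}

For the upper bound, reveal only the sites of $R$ in the chosen order. Then $N_R-\langle N_R\rangle=\sum_{x\in R}q_x$, with $q_x=q_x(R,P_x\cap R)$. If $x\in R\setminus A_{2w}$, the ball $Q_{2w}$ avoids $A$, so $\tilde q_x$ is a function of $n_B$. Hence
\[
\varphi=\langle N_R\rangle-N_B+\sum_{x\in R\setminus A_{2w}}\tilde q_x
\]
is a predictor that uses the collar alone. Its error is
\[
N_A-\varphi=\sum_{x\in A_{2w}}q_x+\sum_{x\in R\setminus A_{2w}}(q_x-\tilde q_x).
\]
The terms of the first sum are orthogonal. Each is within $2\zeta$ of $q_x(\Lambda,P_x)$, because $Q_{2w}\subset R$. The terms of the second sum obey Eq.~(\ref{loc}). We use $\sigma_A\leq\|N_A-\varphi\|$, average over orderings, and apply concavity of the square root:
\begin{equation}\label{up}
\sigma_A\leq\Big(k_BT\sum_{x\in A_{2w}}\kappa_x\Big)^{1/2}+2\zeta\sqrt{|A_{2w}|}+\zeta\,|R\setminus A_{2w}| .
\end{equation}
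The errors in Eqs.~(\ref{low}) and (\ref{up}) are at most $2\zeta|R|=\mathcal E$. This proves Eq.~(\ref{main}) and its form in a trap.

For a cube with $w\ll L$, we have $|A_{\pm2w}|=L^d[1+O(w/L)]$. If $G(x,y)\leq(\bar n+1)\,2^{-\lfloor|x-y|/\ell\rfloor}$, then $\mathcal E=O(L^dw^{2d-1}2^{-w/4\ell})$, and likewise under Eq.~(\ref{decay2}). The stated choice of $w$ makes this smaller than $(w/L)\sqrt{k_BT\kappa L^d}$, which gives Eq.~(\ref{cube}).

Finally, $N$ commutes with $H$, so $p$ depends on $\mu$ only through the factor $e^{\beta\mu N}$ and its normalization. Therefore
\[
k_BT\,\frac{\partial}{\partial\mu}\E[N_A|n_B]=\Cov(N_A,N|n_B)=\Var(N_A|n_B)+\sum_{x\in A,\,y\in C}\Cov(n_x,n_y|n_B).
\]
By the Cauchy-Schwarz inequality,
\[
\E\,|\Cov(n_x,n_y|n_B)|\leq\|n_x\|\;\big\|\E[n_y|n_B,n_x]-\E[n_y|n_B]\big\| .
\]
Equation (\ref{mom}) gives $\|n_x\|\leq2\bar n+1$. By Eq.~(\ref{infl}), the last factor summed over $y\in C$ is at most $\gamma$. Summing over $x\in A$ proves Eq.~(\ref{cond}).

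\subsection*{References and Notes}
\begin{enumerate}
\item[{[S1]}] B. Simon and R. B. Griffiths, Commun. Math. Phys. {\bf 33}, 145 (1973).
\item[{[S2]}] S. Bravyi and D. Gosset, Phys. Rev. Lett. {\bf 119}, 100503 (2017).
\item[{[S3]}] M. Aizenman, M. La\'inz Valc\'azar, and S. Warzel, arXiv:1609.02824. Loop connections are related to squared monomer correlations in A. Quitmann and L. Taggi, arXiv:2206.08284.
\item[{[S4]}] C. M. Newman, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 33}, 75 (1975).
\item[{[S5]}] A. B. Owen, SIAM/ASA J. Uncertain. Quantif. {\bf 2}, 245 (2014); A. B. Owen and C. Prieur, arXiv:1610.02080.
\end{enumerate}

\end{document}
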